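\documentclass[11pt]{article}

\usepackage{bbm}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{tcolorbox}

\newcommand{\eee}{{\rm e}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\1}{\mathbbm{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Exact laws of the iterated and single logarithm for sums of independent indicators with arbitrary correlations in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X(t)$ be an infinite sum of independent indicators which are monotone in $t$, and let $b(t)$ be its mean. We find the almost sure upper and lower limits of $(X(t)-b(t))/\psi(t)$ for every function $\psi$ growing faster than $\log b$. Nothing is assumed about the variance or the decay of correlations. The answer is a variational formula which involves only the covariance of $X$, and the range of $\psi$ is optimal for this formula. If $b$ has bounded jumps and is dominated by a power of the variance, we deduce a law of the iterated logarithm with an explicit normalization. A second formula, based on relative entropy, is valid as soon as $\psi$ grows faster than $\log\log b\cdot\log\log\log b$, and thus also covers non-Gaussian fluctuations. All the results extend to indicators which change their values a bounded number of times. An application is given to a lattice with heavy-tailed perturbations.
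\end{abstract}

\noindent Key words: independent indicators; law of the iterated logarithm; majorizing measure; perturbed lattice; relative entropy

\noindent 2020 Mathematics Subject Classification: Primary: 60F15, 60G50; Secondary: 60F10, 60G55

\section{Main results}

This article determines the almost sure (a.s.) size of the fluctuations of an infinite sum of independent indicators when nothing is known about how fast the sum forgets its past.

For $k\in\mn$, let $(A_k(t))_{t\geq 0}$ be a family of events and $\mathcal{F}_k$ the $\sigma$-algebra that it generates. We assume that $\mathcal{F}_1,\mathcal{F}_2,\ldots$ are independent and that $b(t):=\sum_{k}\mmp(A_k(t))$ is finite for all $t$. Put
$$X(t):=\sum_{k\geq 1}\1_{A_k(t)},\quad a(t):={\rm Var}\,X(t),\quad \eta_k(t):=\1_{A_k(t)}-\mmp(A_k(t))$$
and $X^\ast(t):=X(t)-b(t)$. We call $t\mapsto \1_{A_k(t)}$ the $k$th {\it path}.

Buraczewski, Iksanov and Kotelnikova \cite[Theorem 1.6]{BIK} proved a law of the iterated logarithm (LIL) for nondecreasing paths such that $a(t)\to\infty$ and $b=O(a^p)$ for some $p$. Let $\mu$ be the infimum of such $p$. Their theorem states that $\limsup_{t\to\infty}X^\ast(t)/\psi(t)=1$ a.s., where $\psi=(2(\mu-1)a\log a)^{1/2}$ if $\mu>1$, and $\psi=(2(q+1)a\log\log a)^{1/2}$ if $\mu=1$ and $q$ is the exponent of growth of $b/a$ relative to $\log a$. Apart from several regularity conditions, it requires that, along prescribed sequences of times, most of the variance be carried by disjoint sets of summands (conditions (B2.1) and (B2.2) in \cite{BIK}).

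The last requirement cannot simply be deleted. For instance, add to the Ginibre count of \cite{BIK} an independent number of occupied boxes in Karlin's scheme of index $1/2$. This changes the asymptotics of the variance, but not the a.s.\ upper fluctuations. A general LIL must therefore take the correlations into account. We obtain one under the following two assumptions, which are in force throughout.

\begin{tcolorbox}[colback=green!5,colframe=green!40!black]
(H1) Each family $(A_k(t))_{t\geq 0}$ is monotone or has right-continuous paths. There exists $M\in\mn$ such that no path changes its value more than $M$ times.
\end{tcolorbox}

\begin{tcolorbox}[colback=green!5,colframe=green!40!black]
(H2) There exists a nondecreasing unbounded function $B\geq b$ such that
$$\sum_{k\geq 1}\mmp\{\text{the $k$th path is not constant on }[s,t]\}\leq B(t)-B(s),\quad s<t.$$
\end{tcolorbox}

\noindent For nondecreasing paths with $b(t)\to\infty$, both hold automatically, with $M=1$ and $B=b$.

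Put $\log_1x:=\max(\log x,1)$ and $\log_{j+1}x:=\log_1\log_jx$. For a bounded interval $I\subset[0,\infty)$, let $N_k(I)$ be the event that the $k$th path is constant on $I$. For unbounded $I$, put $N_k(I):=\varnothing$. Define
$$V(I):=\sum_{k\geq 1}\mmp(N_k(I)\cap A_k(t))\,\mmp(N_k(I)\setminus A_k(t)),$$
which does not depend on $t\in I$. The function $V$ decreases as $I$ grows, and $V(\{t\})=a(t)$. For nondecreasing paths,
$$V([s,t])={\rm Cov}\,(X(s),X(t)).$$

A {\it clock} is a nondecreasing function $m:[0,\infty)\to\mr$. With $R(t):=5\log_1B(t)$, put
$$I_m(t,r):=\begin{cases}\{s\geq 0:|m(s)-m(t)|<\eee^{-r}\},&0<r<R(t),\\ \{t\},&r\geq R(t).\end{cases}$$
For a bounded nonincreasing function $w$ on $(0,\infty)$ vanishing at infinity, denote by $\check w$ its greatest convex minorant. Finally, put
$$\cJ[w]:=\int_0^\infty(2|\check w^\prime(r)|)^{1/2}\,\dd r\quad\text{and}\quad \Phi_m(t):=\cJ\big[a(t)-V(I_m(t,\cdot))\big].$$
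Informally, a bounded clock cuts the half-line into about $\eee^r$ pieces at scale $r$, and $\Phi_m(t)$ records the scales at which correlations are lost. If they are all lost at a single scale $r$, then $\Phi_m(t)=(2a(t)r)^{1/2}$.

Here is our main result. All normalizations $\psi$ are deterministic and positive, and no regularity is required of them.

\begin{thm}\label{thm:main}
If $\log B(t)=o(\psi(t))$ as $t\to\infty$, then a.s.
\begin{equation}\label{eq:main}
\limsup_{t\to\infty}\frac{X^\ast(t)}{\psi(t)}=-\liminf_{t\to\infty}\frac{X^\ast(t)}{\psi(t)}=\min_m\,\limsup_{t\to\infty}\frac{\Phi_m(t)}{\psi(t)}\in[0,\infty],
\end{equation}
where the minimum is taken over all bounded clocks.
\end{thm}

The theorem becomes false if $o$ is replaced with $O$, see Remark \ref{rem:sharp}. In the next two results no minimization is left. They use one particular, unbounded, clock:
$$m_0(t):=\log_3B(t)\quad\text{and}\quad\varphi(t):=\Phi_{m_0}(t).$$

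\begin{thm}\label{thm:explicit}
Assume that $B$ has bounded jumps and $B=O(a^p)$ for some $p\geq 1$. Then
$$\limsup_{t\to\infty}\frac{X^\ast(t)}{\varphi(t)}=1\quad\text{and}\quad\liminf_{t\to\infty}\frac{X^\ast(t)}{\varphi(t)}=-1\quad\text{{\rm a.s.}}$$
\end{thm}

\begin{thm}\label{thm:profile}
Assume that $\log B(t)=o(a(t))$ and put
$$h(t):=\log\frac{B(t)\log B(t)}{a(t)},\qquad \lambda:=\limsup_{t\to\infty}\frac{X^\ast(t)}{(2a(t)h(t))^{1/2}}.$$

\noindent (a) The variable $\lambda$ is a.s.\ equal to a constant from $[0,1]$.

\noindent (b) Assume that $B$ has bounded jumps and that, for each $x\in(0,1)$, the limit
$$\alpha(x):=\lim_{t\to\infty}V(I_{m_0}(t,xh(t)))/a(t)$$
exists. Put $\alpha(1):=1$ and denote by $\hat\alpha$ the least concave majorant of $\alpha$ on $(0,1]$. Then
$$\lambda=\int_0^1(\hat\alpha^\prime(x))^{1/2}\,\dd x\quad\text{{\rm a.s.}}$$
In particular, $\lambda=1$ if, and only if, $\alpha(x)\leq x$ for all $x\in(0,1)$.

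\noindent (c) If $B$ has bounded jumps and $\log(B(t)/a(t))=o(\log\log B(t))$, then
$$\limsup_{t\to\infty}\frac{X^\ast(t)}{(2a(t)\log\log a(t))^{1/2}}=1\quad\text{{\rm a.s.}}$$
\end{thm}

Thus, the case $\mu=1$, $q=0$ of the LIL in \cite{BIK} needs no decorrelation assumption at all. Remark \ref{rem:BIK} shows how the whole of that LIL follows from our results.

When $\psi=O(\log B)$, the relevant deviations need not be Gaussian, and we replace variances with entropies. A {\it tilt} is a sequence $L=(L_k)$ of nonnegative random variables such that $L_k$ is $\mathcal{F}_k$-measurable, $\me L_k=1$ and $\sum_k\me L_k\log L_k<\infty$. With $g(x):=x\log x-x+1$, put
$$H_I(L_k):=\inf_{c>0}\me\big[c\,g(L_k/c)\1_{N_k(I)}\big],\qquad H_I(L):=\sum_{k\geq 1}H_I(L_k).$$
This is the entropy that the tilt spends on redistributing mass among the paths which are constant on $I$. Further, put
$$G_t(L):=\sum_{k\geq 1}\me[L_k\eta_k(t)],\qquad \Psi_m(t):=\sup\big\{G_t(L): H_{I_m(t,r)}(L)\leq r\ \text{for all}\ r>0\big\}.$$

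\begin{thm}\label{thm:entropy}
If $\log_2B(t)\log_3B(t)=o(\psi(t))$ as $t\to\infty$, then
\begin{equation}\label{eq:entropy}
\limsup_{t\to\infty}\frac{X^\ast(t)}{\psi(t)}=\min_m\,\limsup_{t\to\infty}\frac{\Psi_m(t)}{\psi(t)}\quad\text{{\rm a.s.}},
\end{equation}
where the minimum is taken over all bounded clocks. The same holds for $-X^\ast$, with $-G_t$ replacing $G_t$.
\end{thm}

\begin{rem}
The inequality $\leq$ in \eqref{eq:entropy} holds whenever $\psi(t)\to\infty$, see Proposition \ref{prop:upper}. Equality can fail for $\psi\sim\log_2B$, see Remark \ref{rem:loglog}. We do not know whether the factor $\log_3B$ can be removed from the assumption.
\end{rem}

Theorems \ref{thm:main}--\ref{thm:entropy} will be proved in Section \ref{sec:proofs}.

\section{A short overview of related results}

The closest work is \cite{BIK} and its extension by Iksanov and Kotelnikova \cite{IK}. The latter replaces monotonicity with domination of the increments of the paths by bounded nondecreasing processes. Assumptions (H1) and (H2) are modeled on this condition, our $B$ playing the role of their $f$. The polynomial bound on $f$ in terms of $a$ and the disjointness conditions are retained in \cite{IK}. Dong, Feshchenko and Iksanov \cite{DFI} verified the assumptions of \cite{BIK} for decoupled renewal processes.

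Several ideas used below come from other areas. A bounded clock is the distribution function of a finite measure, so \eqref{eq:main} is a majorizing measure formula in the sense of Fernique and Talagrand \cite{Talagrand}. Their theorem applies to all Gaussian processes and determines the supremum up to a universal factor, whereas an LIL calls for the exact constant. The functional $\cJ$ gives the ground state of the continuous random energy model of Bovier and Kurkova \cite{BK}. Nested entropy constraints, and their duality with a Parisi-type recursion, appear in the work of Bolthausen and Kistler \cite{BoK}. The second moment method with a barrier is standard for such models.

Those models are indexed by homogeneous trees and have independent increments, and neither feature is present here. In their place we use the $\sigma$-algebras generated by the paths which change inside an interval, and the fact that a single path can only change in few of the intervals of a given scale.

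\section{An application to a perturbed lattice}

Let $\xi_1,\xi_2,\ldots$ be independent copies of a nonnegative random variable $\xi$ and
$$X(t):=\sum_{k\geq 1}\1_{\{k+\xi_k\leq t\}},\quad t\geq 0.$$
This is also the number of departures from an infinite-server queue with arrivals at integer times. Assume that, for some $\sigma>0$ and $\gamma\geq 1$,
\begin{equation}\label{eq:tail}
\mmp\{\xi>x\}~\sim~\sigma x^{-1}(\log x)^{\gamma-1},\quad x\to\infty.
\end{equation}
Then $b(t)\sim t$ and $a(t)\sim\sigma\gamma^{-1}(\log t)^\gamma$, so the theorems of \cite{BIK,IK} do not apply. Here, correlations are lost gradually over a continuum of scales.

\begin{thm}\label{thm:lattice}
Suppose \eqref{eq:tail}. If $\gamma>1$, then
$$\limsup_{t\to\infty}\frac{X^\ast(t)}{(2a(t)\log t)^{1/2}}=\frac{2\gamma^{1/2}}{\gamma+1}\quad\text{{\rm a.s.}}$$
If $\gamma=1$, then, with $\theta_\sigma:=\min\{\theta\in[0,1]:\sigma g(\theta)\leq 1\}$,
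$$\limsup_{t\to\infty}\frac{X^\ast(t)}{\log t}=\sigma(1-\theta_\sigma)\quad\text{{\rm a.s.}}$$
\end{thm}

The rate function in the second part also governs the covering numbers in Dvoretzky's problem, see \cite{BF}. Theorem \ref{thm:lattice} will be proved in Section \ref{sec:lattice}.

\section{Proofs of the main results}\label{sec:proofs}

We prove Theorem \ref{thm:entropy} first and derive the other theorems from it. The inequality $b\leq B$ is only used through
$$a(t)\leq\sum_{k\geq 1}\min(\mmp(A_k(t)),1-\mmp(A_k(t)))\leq B(t).$$
Hence, the arguments also apply to the complements of the events. This operation changes the sign of $X^\ast=\sum_k\eta_k$ and preserves $V$, so it suffices to treat upper limits.

Throughout, $\eps\in(0,1/20)$. The letter $C$ denotes constants which may depend on $\eps$ and other fixed parameters, but not on $t$. We often use the following fact: if $m$ is bounded and $r$ is fixed, then $I_m(t,r)$ is unbounded for all large $t$.

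\subsection{Auxiliary results}

\begin{lemma}\label{lem:J}
We have
\begin{equation}\label{eq:Jinf}
\cJ[w]=\inf_y\Big(\int_{(0,\infty)}\frac{|\dd w(r)|}{2y(r)}+\int_0^\infty y(r)\,\dd r\Big),
\end{equation}
where $y\geq 0$ is nonincreasing and left-continuous. The functional $\cJ$ is monotone and subadditive. Also, $\cJ[cw(\cdot/d)]=(cd)^{1/2}\cJ[w]$ for $c,d>0$, $\cJ[\1_{(0,1)}]=2^{1/2}$ and $\cJ[\min(1,r^{-4})]<\infty$. If $w_1\leq c$ and $w_1(r)\leq w_2(r-\delta)$ for $r>\delta$, then
\begin{equation}\label{eq:shift}
\cJ[w_1]\leq(1-\eps)^{-1/2}\cJ[w_2]+(2c\delta/\eps)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Writing $\{1/y>x\}=(r_x,\infty)$ we obtain $\int|\dd w|/y=\int_0^\infty w(r_x+)\,\dd x$, which is monotone in $w$. Thus, the expression in \eqref{eq:Jinf} does not increase if $w$ is replaced with $\check w$. It is then at least $\cJ[w]$ by the inequality of arithmetic and geometric means.

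Both steps are equalities for $y=(|\check w^\prime|/2)^{1/2}$, with the left derivative. Indeed, if $0<r_x<\infty$, then $\check w$ is not affine near $r_x$, whence $\check w(r_x)=w(r_x+)$; also, $\check w(0+)=w(0+)$. This proves \eqref{eq:Jinf} and monotonicity. For subadditivity, take $y=y_1+y_2$. The three formulae follow from the definition, and \eqref{eq:shift} follows from $w_1\leq c\1_{(0,\delta/\eps]}+w_2((1-\eps)\cdot)$.
\end{proof}

The next lemma compares a bounded clock with an unbounded one.

\begin{lemma}\label{lem:HL}
Let $m$ be a bounded and $\tilde m$ an unbounded clock. There exist arbitrarily large $x$ such that, for all $\delta>0$, $|m(s)-m(t)|\leq\delta$ whenever $\tilde m(s),\tilde m(t)\in(x-\delta,x+\delta)$. In particular, if $\tilde m$ is continuous, there exist arbitrarily large $t$ such that $|m(s)-m(t)|\leq|\tilde m(s)-\tilde m(t)|$ for all $s$.
\end{lemma}
\begin{proof}
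The function $f(x):=m(\inf\{s\geq 0:\tilde m(s)\geq x\})$ is bounded and nondecreasing. For $s$ and $t$ as in the statement, $|m(s)-m(t)|\leq f(x+\delta)-f(x-\delta)$. By the Hardy--Littlewood maximal inequality, the set of $x$ for which the right-hand side exceeds $\delta$ for some $\delta>0$ has finite Lebesgue measure.
\end{proof}

For an integrable $\mathcal{F}_k$-measurable $U$, let $\cE_IU$ be equal to $\me[U|N_k(I)]$ on $N_k(I)$ and to $U$ elsewhere (a null event $N_k(I)$ is treated as empty). This is the conditional expectation given the $\sigma$-algebra of those sets in $\mathcal{F}_k$ which contain $N_k(I)$ or are disjoint from it. These $\sigma$-algebras increase with $I$. The infimum defining $H_I(L_k)$ corresponds to $c=\me[L_k|N_k(I)]$, so that
$$H_I(L_k)=\me[L_k\log(L_k/\cE_IL_k)].$$
For $t\in I$, put
$$W_k(I):=\me(\1_{A_k(t)}-\cE_I\1_{A_k(t)})^2,\qquad W(I):=\sum_{k\geq 1}W_k(I).$$
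Then $W_k(I)=\mmp(N_k(I))\pi(1-\pi)$ with $\pi=\mmp(A_k(t)|N_k(I))$. This quantity does not depend on $t\in I$ and decreases as $I$ grows. Furthermore,
\begin{equation}\label{eq:VW}
V(I)=\sum_{k\geq 1}\mmp(N_k(I))W_k(I)\leq W(I)\leq a(t).
\end{equation}

\begin{lemma}\label{lem:Psi}
(a) For all clocks $m$ and $m^\prime$, $0\leq\Psi_{m+m^\prime}(t)\leq\Psi_m(t)<\infty$.

\noindent (b) If $c\geq 1$ and $H_{I_m(t,r)}(L)\leq cr$ for all $r>0$, then $G_t(L)\leq c\Psi_m(t)$.

\noindent (c) If $\delta>0$ and $I_m(t,\delta^{-2})$ is unbounded, then $(a(t))^{1/2}\leq\delta\Psi_m(t)+1/\delta$.
\end{lemma}
\begin{proof}
(a) Apply the entropy inequality $\me[L_k\1_E]\leq\me L_k\log L_k+(\eee-1)\mmp(E)$ to the less likely of $A_k(t)$ and its complement. This shows that the series $G_t(L)$ converges absolutely and that $\Psi_m(t)<\infty$. Further, $I_{m+m^\prime}(t,r)\subseteq I_m(t,r)$, and $H_I$ decreases as $I$ grows.

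\noindent (b) Since $H_I$ is convex and $H_I(1)=0$, the tilt $1+(L-1)/c$ satisfies the constraints defining $\Psi_m(t)$.

\noindent (c) Assume that $(a(t))^{1/2}>1/\delta$ and take $L_k=1+\eta_k(t)/(\delta(a(t))^{1/2})$. Then $\sum_k\me L_k\log L_k\leq\sum_k{\rm Var}\,L_k=\delta^{-2}$, so that the constraints hold. It remains to note that $G_t(L)=(a(t))^{1/2}/\delta$.
\end{proof}

Now we introduce a recursion which is used in both halves of the proof. Fix intervals $I_1\supseteq\ldots\supseteq I_n\ni t$ and numbers $y_1\geq\ldots\geq y_n>0$. Put $I_0:=[0,\infty)$, $N_{k,j}:=N_k(I_j)$ and $\cE_j:=\cE_{I_j}$. Starting with $Z_{k,0}:=\1_{A_k(t)}$, define
$$Z_{k,j}:=y_j\log\cE_j\exp(Z_{k,j-1}/y_j),\quad S_{k,j}:=\sum_{i=1}^j\frac{Z_{k,i-1}-Z_{k,i}}{y_i},\quad S_j:=\sum_{k\geq 1}S_{k,j}.$$
The variable $Z_{k,j}$ is equal to a constant $x_{k,j}\in[0,1]$ on $N_{k,j}$ and to $\1_{A_k(t)}$ elsewhere. Put $\pi_{k,j}:=\mmp(A_k(t)|N_{k,j})$.

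\begin{lemma}\label{lem:rec}
(a) We have $\pi_{k,j}\leq x_{k,j}\leq\eee^{1/y_j}\pi_{k,j}$. If $y_j\geq 1$, then $x_{k,j}-\pi_{k,j}\leq\pi_{k,j}(1-\pi_{k,j})/y_j$.

\noindent (b) We have $\cE_j\exp(S_{k,j})=1$ and $|S_{k,j}|\leq 1/y_j$. The variable $S_{k,j}$ is the same for all $t\in I_j$.

\noindent (c) The series $S_j$ converges absolutely a.s., and $\mmp\{S_j>z\}\leq\eee^{-z}$. If $y_j\geq 1$ and $z\geq 2$, then $\mmp\{S_j>z\}\leq 2\eee^{-z}W(I_j)/y_j^2$.
\end{lemma}
\begin{proof}
(a) By Jensen's inequality, $Z_{k,i}\geq\cE_iZ_{k,i-1}$ and, for $i\leq j$, $\exp(Z_{k,i}/y_j)\leq\cE_i\exp(Z_{k,i-1}/y_j)$. Iterating gives
$$\pi_{k,j}\leq x_{k,j}\leq y_j\log(1-\pi_{k,j}+\pi_{k,j}\eee^{1/y_j}).$$
Both upper bounds follow, the second with the help of $\eee^z\leq 1+z+z^2$ for $|z|\leq 1$.

\noindent (b) The equality follows by successive conditioning. With $1/y_0:=0$,
$$S_{k,j}=\sum_{i=1}^j(1/y_i-1/y_{i-1})(Z_{k,i-1}-Z_{k,j}),$$
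which gives the bound. This variable vanishes off $N_{k,j}$. On $N_{k,j}$ it is determined by the restriction of $Z_{k,0}$ to $N_{k,j}$, which is the same for all $t\in I_j$.

\noindent (c) By (a), $\me|Z_{k,i}-Z_{k,0}|\leq(1+\eee^{1/y_i})W_k(I_i)$, whence $\sum_k\me|S_{k,j}|<\infty$. By independence and Fatou's lemma, $\me\eee^{S_j}\leq 1$, which proves the first tail bound. Let $y_j\geq 1$. Since $\me Z_{k,i}$ is nondecreasing in $i$, part (a) yields
$$\me(\eee^{S_j}-1-S_j)\leq-\me S_j\leq y_j^{-1}\sum_{k\geq 1}\me(Z_{k,j}-Z_{k,0})\leq W(I_j)/y_j^2.$$
Finally, $\eee^z-1-z$ is nonnegative, and is at least $\eee^z/2$ for $z\geq 2$.
\end{proof}

Assume additionally that
\begin{equation}\label{eq:small}
\sum_{k\geq 1}\mmp(N_{k,n}^c)\leq 1/2,
\end{equation}
which is trivially true if $I_n=\{t\}$. Given $0=r_0<r_1<\ldots<r_n$, put $\Delta r_j:=r_j-r_{j-1}$ and
$$\Lambda(y):=\sum_{k\geq 1}(x_{k,n}-\mmp(A_k(t))),\quad \cP(y):=\Lambda(y)+\sum_{j=1}^ny_j\Delta r_j,\quad L^y_k:=\frac{\exp(S_{k,n})\1_{N_{k,n}}}{\mmp(N_{k,n})}.$$
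Since $|\pi_{k,n}-\mmp(A_k(t))|\leq\mmp(N^c_{k,n})$, we have $\Lambda\geq-1/2$, and $\Lambda\geq 0$ if $I_n=\{t\}$. By Jensen's inequality, $\Lambda$ is nonincreasing in each $y_j$. Let $\mathcal{C}:=\{z\in\mr^n:z_1\geq\ldots\geq z_n\geq 0\}$.

\begin{lemma}\label{lem:dual}
(a) If $I_n=\{t\}$ and a tilt $L$ satisfies $H_{I_j}(L)\leq r_j$ for $j\leq n$, then $G_t(L)\leq\cP(y)$ for all $y$.

\noindent (b) For each $y^0\in\mathcal{C}$ with $y^0_n>0$, there exists $y\in y^0+\mathcal{C}$ such that $L^y$ is a tilt, $H_{I_j}(L^y)\leq r_j$ for $j\leq n$ and
$$G_t(L^y)\geq\cP(y)-\sum_{j=1}^ny^0_j\Delta r_j.$$
\end{lemma}
\begin{proof}
Put $\ell_j:=\exp((Z_{k,j-1}-Z_{k,j})/y_j)$, so that $\cE_{j-1}\ell_j=\ell_j$ and $\cE_j\ell_j=1$. Both $\cE_{j-1}L_k$ and $\ell_j\cE_jL_k$ are probability densities. Nonnegativity of their relative entropy gives
$$\me[L_k\log\ell_j]\leq\me[L_k\log(\cE_{j-1}L_k/\cE_jL_k)]=H_{I_j}(L_k)-H_{I_{j-1}}(L_k).$$
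For $L=L^y$ the two densities coincide, because
\begin{equation}\label{eq:factor}
L^y_k=\exp(S_{k,j})\,\cE_jL^y_k,\quad j\leq n.
\end{equation}
Multiply by $y_j$ and sum over $j$. If $L_k$ vanishes off $N_{k,n}$, we obtain
\begin{equation}\label{eq:gibbs}
\me[L_k\1_{A_k(t)}]\leq x_{k,n}+\sum_{j=1}^ny_j(H_{I_j}(L_k)-H_{I_{j-1}}(L_k)),
\end{equation}
with equality for $L=L^y$. Summation over $k$ and summation by parts in $j$ prove (a).

By the equality in \eqref{eq:gibbs}, both $x_{k,n}-\pi_{k,n}$ and $y_nH_{I_n}(L_k^y)$ are at most
$$\me[L^y_k\1_{A_k(t)}]-\pi_{k,n}\leq\eee^{1/y_n}\min(\pi_{k,n},1-\pi_{k,n}),$$
which is summable in $k$. Hence, $\Lambda(y)$ and $h_j(y):=H_{I_j}(L^y)-H_{I_{j-1}}(L^y)$ are finite and continuous on $y^0+\mathcal{C}$. Also, $L^y$ is a tilt, for
\begin{equation}\label{eq:total}
H_{\{t\}}(L^y)=H_{I_n}(L^y)-\sum_{k\geq 1}\log\mmp(N_{k,n})\leq H_{I_n}(L^y)+1.
\end{equation}
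Since $\cP(y)\geq y_1r_1-1$, the function $\cP$ attains its minimum over $y^0+\mathcal{C}$ at some point $y$. For any other point $y^\prime$ of this set, \eqref{eq:gibbs} with $L=L^{y^\prime}$ yields
$$0\leq\cP(y^\prime)-\cP(y)\leq\sum_{j=1}^n(y_j^\prime-y_j)(\Delta r_j-h_j(y^\prime)).$$
First, let $y^\prime$ be obtained by adding $\delta$ to the first $j$ coordinates of $y$. Dividing by $\delta$ and letting $\delta\to 0+$ we infer $H_{I_j}(L^y)\leq r_j$. Next, take $y^\prime=y-\delta z$ with $z:=y-y^0$. In the same way, $\sum_jz_jh_j(y)\geq\sum_jz_j\Delta r_j$. Therefore,
$$G_t(L^y)=\Lambda(y)+\sum_{j=1}^ny_jh_j(y)\geq\Lambda(y)+\sum_{j=1}^nz_j\Delta r_j,$$
which completes the proof of (b).
\end{proof}

From now on, $r_1,r_2,\ldots$ are integer multiples of $\log 2$ satisfying
$$(1+\eps/2)r_j\leq r_{j+1}\leq(1+\eps)r_j,\quad j\in\mn,$$
with $r_1$ sufficiently large in terms of $\eps$. Put $n(t):=\min\{n\in\mn:r_n\geq R(t)\}$ and note that $n(t)\leq C\log_2B(t)$.

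\subsection{Proof of Theorem \ref{thm:entropy}}

The theorem will be obtained from two propositions and a minimax argument.

\begin{assertion}\label{prop:upper}
For each bounded clock $m$, $\limsup_{t\to\infty}X^\ast(t)/(\Psi_m(t)+1)\leq 1$ a.s.
\end{assertion}

For $\theta\in(0,\exp(-\eps^{-2}))$ and a finitely supported probability measure $\nu$ on $[0,\infty)$, define the clock
$$m_\nu(s):=\theta\big(\nu([0,s))+\nu(\{s\})/2\big).$$

\begin{assertion}\label{prop:lower}
There exist positive constants $c_0$ and $C$, depending only on $\eps$, $\theta$ and $M$, with the following property. If $\nu$ is supported by $\{t:R(t)>\eps^{-2}\}$, then, with probability at least $c_0$, some $t\in{\rm supp}\,\nu$ satisfies
\begin{equation}\label{eq:exceed}
X^\ast(t)\geq(1-12\eps)\Psi_{m_\nu}(t)-C\log_2B(t)\log_3B(t).
\end{equation}
\end{assertion}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
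By Lemma \ref{lem:Psi}(a), we may replace $m$ with $m-1/\max(B,1)$. Call the nonempty sets $\{s:\lfloor\eee^{r_j}m(s)\rfloor=i\}$, $i\in\mathbb{Z}$, the {\it cells} of level $j$. They form nested partitions of $[0,\infty)$ into at most $C\eee^{r_j}$ intervals. Let $D_j(t)$ be the cell of level $j$ containing $t$. For fixed $j$, it is unbounded for large $t$.

\noindent {\sc Step 1}. Take a cell $D$ of level $j$ and a number $u\in\{1,2,4,\ldots\}$ with $u^2\geq W(D)$. Take also integer powers $y_1\geq\ldots\geq y_j$ of $1+\eps$ lying in $[u/r_j^2,u]$. These data determine $S_j$, with $I_i$ being the cell of level $i$ containing $D$.

Given $D$ and $u$, there are at most $(C\log r_j)^j$ choices of $y$. We bound $\mmp\{S_j>(1+\eps)r_j\}$ by the first inequality of Lemma \ref{lem:rec}(c) if $u<r_j^2$, and by the second otherwise. Since $\sum_uW(D)/u^2\leq 2$, the sum of these probabilities over all the data of level $j$ is at most
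$$C\eee^{r_j}(C\log r_j)^jr_j^4\eee^{-(1+\eps)r_j}.$$
This is summable in $j$ because $j\leq C\log r_j$. Note that $S_j=0$ if $D$ is unbounded. Thus, by the Borel--Cantelli lemma, a.s.\ for all large $t$,
\begin{equation}\label{eq:barrier}
S_j\leq(1+\eps)r_j\quad\text{for all } j\in\mn,\ D=D_j(t)\text{ and all } u, y \text{ as above}.
\end{equation}

\noindent {\sc Step 2}. Let $t$ be large and $n=n(t)$. For $s\in D_n(t)$ we have $|1/B(s)-1/B(t)|<(B(t))^{-5}$, whence $|(B(s))^3-(B(t))^3|<1$. Thus, $D_n(t)$ is contained in $J_i:=\{s:|(B(s))^3-i|\leq 2\}$ with $i=\lfloor(B(t))^3\rfloor$. By (H2), $\sum_k\mmp(N_k(J_i)^c)=O(i^{-2/3})$. In particular, \eqref{eq:small} holds for $I_n=D_n(t)$. By independence, the probability that two or more paths change on $J_i$ is $O(i^{-4/3})$. Hence, a.s.\ for all large $t$, at most one path changes on $D_n(t)$.

\noindent {\sc Step 3}. Write $\Psi:=\Psi_m(t)$ and let $u$ be the power of $2$ in $[\Psi+1,2\Psi+2)$. By Lemma \ref{lem:Psi}(c) with $\delta=1$, $u^2\geq a(t)\geq W(D_j(t))$. Apply Lemma \ref{lem:dual}(b) with $I_j=D_j(t)$ and $y^0_j=u/r_j^2$. We claim that, for large $t$,
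$$H_{I_m(t,r)}(L^y)\leq(1+2\eps)r,\quad r>0.$$
For $r\leq r_1$ the left-hand side vanishes. If $r\in(r_{j-1},r_j]$, $j\geq 2$ and $r<R(t)$, then $I_m(t,r)\supseteq D_j(t)$, and the left-hand side is at most $r_j$. For $r\geq R(t)$ it is at most $r_n+1$ by \eqref{eq:total}. This proves the claim.

By Lemma \ref{lem:Psi}(b), $G_t(L^y)\leq(1+2\eps)\Psi$. Since $\sum_jy_j^0\Delta r_j\leq 2u/r_1$ and $r_1$ is large,
$$y_1r_1\leq\cP(y)+1\leq(1+3\eps)(\Psi+1).$$
In particular, $y_1\leq u/2$. Round each $y_j$ up to the nearest integer power $\hat y_j$ of $1+\eps$. Then \eqref{eq:barrier} applies to the recursion with parameters $\hat y$. Using Step 2 and then summation by parts we obtain
\begin{multline*}
X^\ast(t)\leq\sum_{j=1}^n\hat y_j(S_j-S_{j-1})+\Lambda(\hat y)+1\leq(1+\eps)^2\sum_{j=1}^ny_j\Delta r_j+\Lambda(y)+1\\
\leq(1+\eps)^2(1+3\eps)(\Psi+1).
\end{multline*}
It remains to let $\eps\to 0+$.
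\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Put $F:={\rm supp}\,\nu$ and $m:=m_\nu$. For $t\in F$, we use the intervals $I_j=I_m(t,r_j)$, $j\in\mn$. Dependence on $t$ will be shown by a superscript when needed.

\noindent {\sc Step 1}. We construct a measure $\Q^t$ under which $X^\ast(t)$ is large. Fix $t\in F$ and put $n:=n(t)$, $\kappa:=\eps^{-2}\log(8n)$. Apply Lemma \ref{lem:dual}(b) with $y_j^0=\kappa/r_j$ and with $(1-9\eps)r_j$ in place of $r_j$. For all sufficiently large $k$, replace $L_k^y$ with $1$ and $S_{k,j}$ with $0$, so that $G_t$ changes by at most $1$. Denote the resulting tilt by $L=L^t$. By Lemma \ref{lem:dual}(a) and $\Lambda\geq 0$,
$$G:=G_t(L)\geq(1-9\eps)\Psi_m(t)-\kappa n-1,\qquad H_{I_j}(L)\leq(1-9\eps)r_j.$$
Let $\Q^t$ have density $\prod_kL_k$ with respect to $\mmp$.

By the equality in \eqref{eq:gibbs}, $\Q^t(A_k(t))\geq\mmp(A_k(t))$ for all $k$. Hence, under $\Q^t$, the variable $X^\ast(t)$ has mean $G\geq 0$ and variance at most $a(t)+G$. With $\Q^t$-probability at least $3/4$,
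$$X^\ast(t)\geq G-2(a(t)+G)^{1/2}\geq(1-\eps)G-2(a(t))^{1/2}-1/\eps.$$
This entails \eqref{eq:exceed}, by Lemma \ref{lem:Psi}(c) with $\delta=\eps$ and the bound $\kappa n\leq C\log_2B(t)\log_3B(t)$.

For $j\leq n$, put $\vartheta:=\eps\min(1,y_j)$. Comparing second derivatives shows that
$$x^{1+\vartheta}-1-(1+\vartheta)(x-1)\leq\vartheta\eee^{2\eps}g(x),\quad 0<x\leq\eee^{1/y_j}.$$
Substitute $x=\exp(S_{k,j})$, multiply by $\cE_jL_k$ and take expectations. In view of \eqref{eq:factor}, this gives $\me[L_k\exp(\vartheta S_{k,j})]\leq 1+\vartheta\eee^{2\eps}H_{I_j}(L_k)$. Since $\eee^{2\eps}(1-9\eps)\leq 1-6\eps$, Markov's inequality yields
$$\Q^t\{S_j>(1-5\eps)r_j\}\leq\eee^{-\eps\vartheta r_j}\leq\eee^{-\eps^2r_j}+1/(8n).$$
The sum over $j\leq n$ is at most $1/4$. Let $E_t$ be the event that \eqref{eq:exceed} holds and $S_j\leq(1-5\eps)r_j$ for all $j\leq n$. We have proved that $\Q^t(E_t)\geq 1/2$.

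\noindent {\sc Step 2}. We check that, with $K:=4(M+1)/\theta$,
\begin{equation}\label{eq:spread}
\sum_{t\in F}\nu(\{t\})\1_{(N^t_{k,j})^c}\leq K\eee^{-r_j},\quad k\in\mn,\ j\geq 0.
\end{equation}
The case $j=0$ is trivial. For $j\geq 1$, let $J$ be one of the at most $M+1$ maximal intervals on which the $k$th path is constant. Consider those $t\in F\cap J$ for which $I_m(t,r_j)$ is unbounded or extends to the right of $J$, and let $t_1$ be the smallest of them. Then $I_m(t_1,r_j)$ contains a point $s$ to the right of $F\cap J$. Hence, the $\nu$-measure of these $t$ is at most $2(m(s)-m(t_1))/\theta\leq 2\eee^{-r_j}/\theta$. The same bound holds on the left of $J$, and \eqref{eq:spread} follows.

\noindent {\sc Step 3}. We show that most pairs of tilts are almost orthogonal at fine scales. Let $\mathcal{H}$ be the Hilbert space of sequences $f=(f_k)$ of centered $\mathcal{F}_k$-measurable variables, with $\|f\|^2=\sum_k\me f_k^2$. For $0\leq j\leq l$, put $U_{k,l}:=\cE_lL_k$ if $\mmp(N_{k,l})>1/2$, and $U_{k,l}:=\cE_jL_k$ otherwise. For $l>j$, put $d_{k,l}:=U_{k,l-1}-U_{k,l}$ and $d_l^{t,j}:=(d_{k,l})_{k\in\mn}$. Then
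$$(\cE^t_jL^t_k-1)_{k\in\mn}=\sum_{l>j}d^{t,j}_l,$$
and the terms with $l>n(t)$ vanish.

Let $j<l\leq n(t)$. If $\mmp(N_{k,l})\leq 1/2$, then $d_{k,l}=0$. Otherwise, $d_{k,l}=\cE_i(L_k-\cE_lL_k)$ for some $i<l$, and $\cE_lL_k\leq 2$ on $N_{k,l}$. We use \eqref{eq:factor} and the inequality $(x-1)^2\leq 2\eee^{1/y_l}g(x)$ for $0<x\leq\eee^{1/y_l}$ to conclude that $\me d_{k,l}^2\leq 4\eee^{1/y_l}H_{I_l}(L_k)$. Since $1/y_l\leq\eps^2r_l$,
\begin{equation}\label{eq:norm}
\|d^{t,j}_l\|^2\leq 4r_l\eee^{\eps^2r_l}\leq\eee^{\eps r_l}.
\end{equation}

Next, for $f\in\mathcal{H}$ and $N:=N_{k,l-1}$,
$$(\me f_kd_{k,l})^2\leq 2\,\me d_{k,l}^2\;\me\big[f_k^2(\1_{N^c}+\mmp(N^c))\big].$$
If $\mmp(N)\leq 1/2$, this is a consequence of the Cauchy--Schwarz inequality. If $\mmp(N)>1/2$, then $\cE_{l-1}d_{k,l}=d_{k,l}$. We may then replace $f_k$ on the left with $\cE_{l-1}f_k$, and note that, because $f_k$ is centered,
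$$\me(\cE_{l-1}f_k)^2=\me f_k^2\1_{N^c}+(\me f_k\1_{N^c})^2/\mmp(N)\leq 2\me f_k^2\1_{N^c}.$$
Summing over $k$ with the help of the Cauchy--Schwarz inequality, and invoking \eqref{eq:spread} and \eqref{eq:norm}, we arrive at
\begin{equation}\label{eq:bessel}
\sum_{t\in F}\nu(\{t\})\langle f,d^{t,j}_l\rangle^2\leq 4K\eee^{\eps r_l-r_{l-1}}\|f\|^2.
\end{equation}

For $j\in\mn$ and $t,s\in F$, put
$$\Gamma_j(t,s):=\sum_{k\geq 1}\me[(L^t_k-1)(\cE^s_jL^s_k-1)]=\sum_{i\geq 1}\sum_{l>j}\langle d_i^{t,0},d_l^{s,j}\rangle.$$
Consider one term and let $p:=\max(i,l)$. Apply \eqref{eq:bessel} to a factor with index $p$ and \eqref{eq:norm} to the other factor. The squared $L^2(\nu\otimes\nu)$-norm of the term is then at most $4K\eee^{2\eps r_p-r_{p-1}}\leq 4K\eee^{-(1-3\eps)r_p}$. There are at most $2p$ terms for each $p>j$. By the inequalities of Minkowski and Chebyshev,
\begin{equation}\label{eq:Gamma}
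\nu\otimes\nu\{\Gamma_j>1\}\leq C\eee^{-(1-4\eps)r_{j+1}}.
\end{equation}

\noindent {\sc Step 4}. Put $Y:=\sum_{t\in F}\nu(\{t\})\1_{E_t}\prod_kL^t_k$. By Step 1, $\me Y\geq 1/2$. Given $t,s\in F$, let $j\geq 1$ be the smallest index with $\Gamma_j(t,s)\leq 1$. Then $j\leq n(s)$, because $\Gamma_{n(s)}(t,s)=0$. By \eqref{eq:factor}, the definition of $E_s$ and independence,
$$\me\Big[\1_{E_t\cap E_s}\prod_kL^t_kL^s_k\Big]\leq\eee^{(1-5\eps)r_j}\prod_k\me[L^t_k\,\cE^s_jL^s_k]\leq\eee^{(1-5\eps)r_j+1}.$$
If $j\geq 2$, then $\Gamma_{j-1}(t,s)>1$. Thus, \eqref{eq:Gamma} gives
$$\me Y^2\leq\eee^{r_1+1}+C\sum_{j\geq 2}\eee^{-\eps r_j}\leq C.$$
Hence, $\mmp(\bigcup_{t\in F}E_t)\geq\mmp\{Y>0\}\geq(\me Y)^2/\me Y^2\geq c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Along any deterministic sequence of times tending to infinity, the upper limit of $X^\ast/\psi$ is a.s.\ constant by Kolmogorov's zero--one law. Let $c_\ast$ be the supremum of these constants. By Proposition \ref{prop:upper}, for each bounded clock $m$,
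$$c_\ast\leq\limsup_{t\to\infty}X^\ast(t)/\psi(t)\leq\limsup_{t\to\infty}\Psi_m(t)/\psi(t)\quad\text{a.s.}$$
It suffices to assume that $c_\ast<\infty$ and to find $m$ for which the right-hand side is at most $c_\ast$. Fix $c>c_\ast$, then $\eps$ with $(1-12\eps)c>c_\ast$, and then any $\theta\in(0,\exp(-\eps^{-2}))$.

\noindent {\sc Step 1}. There exists $T$ such that each finitely supported probability measure $\nu$ on $[T,\infty)$ satisfies
\begin{equation}\label{eq:KKM}
\Psi_{m_\nu}(t)\leq c\psi(t)\quad\text{for some } t\in{\rm supp}\,\nu.
\end{equation}
Otherwise, there is a sequence of measures violating \eqref{eq:KKM} whose supports escape to infinity. By Proposition \ref{prop:lower}, with probability at least $c_0$, the upper limit of $X^\ast/\psi$ along the union of the supports is at least $(1-12\eps)c$. This contradicts the definition of $c_\ast$.

\noindent {\sc Step 2}. Fix $T^\prime>T$. Let $\mathcal{M}$ be the set of clocks which take values in $[0,\theta]$ and are constant on $[T^\prime+1,\infty)$. It is compact in the topology of pointwise convergence. We claim that, for $t\in[T,T^\prime]$, the map $m\mapsto\Psi_m(t)$ is lower semicontinuous on $\mathcal{M}$.

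Let $L$ satisfy the constraints defining $\Psi_m(t)$, and let $\beta>1$. Fix $r<R(t)$. If $I_m(t,r)$ is unbounded, that is, contains $T^\prime+1$, then so is $I_{m^\prime}(t,r)$ for all $m^\prime$ near $m$. If it is bounded, then, by dominated convergence, it contains a compact interval $J\ni t$ with $H_J(L)\leq\beta r$, and $J\subseteq I_{m^\prime}(t,r)$ for all $m^\prime$ near $m$. In both cases, $H_{I_{m^\prime}(t,r)}(L)\leq\beta r$.

Apply this to the finitely many powers of $\beta$ in $[1,R(t))$. Recall that $H_{\{t\}}(L)\leq R(t)$, and note that $I_{m^\prime}(t,r)=[0,\infty)$ for $r\leq 1$. By monotonicity, $H_{I_{m^\prime}(t,r)}(L)\leq\beta^2r$ for all $r>0$ and all $m^\prime$ near $m$. The claim now follows from Lemma \ref{lem:Psi}(b).

\noindent {\sc Step 3}. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} states that closed sets indexed by the vertices of a simplex have a common point if each face is covered by the sets indexed by its vertices. For a finite $F\subset[T,T^\prime]$, apply it to the simplex of probability measures on $F$ and the sets $\{\nu:\Psi_{m_\nu}(t)\leq c\psi(t)\}$, $t\in F$. These sets are closed by Step 2, and the covering condition is \eqref{eq:KKM}.

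Thus, the closed sets $\{m\in\mathcal{M}:\Psi_m(t)\leq c\psi(t)\}$, $t\in[T,T^\prime]$, have the finite intersection property. By compactness, some $m\in\mathcal{M}$ satisfies $\Psi_m\leq c\psi$ on $[T,T^\prime]$.

Finally, take $c_i\downarrow c_\ast$, corresponding $\theta_i\leq 2^{-i}$, and $T_i\uparrow\infty$ provided by Step 1. We obtain clocks $m_i$ with values in $[0,2^{-i}]$ such that $\Psi_{m_i}\leq c_i\psi$ on $[T_i,T_{i+1}]$. By Lemma \ref{lem:Psi}(a), the bounded clock $\sum_{i\geq 1}m_i$ has the required property.
\end{proof}

\begin{rem}\label{rem:loglog}
Formula \eqref{eq:entropy} can fail for $\psi\sim\log_2B$. Let $T_1,T_2,\ldots$ be independent exponential variables with $\me T_k=2^k$. Let $X(t)$ count those $T_k$ which lie in $[0,t]$, together with deterministic points placed so that $\log\log b(t)\sim t$. Take $B=b$ and $\psi(t)=t$. Since $T_k>k^2$ eventually, $X^\ast(t)=o(t)$ a.s.

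For a bounded clock $m$, Lemma \ref{lem:HL} provides arbitrarily large $t$ with $I_m(t,r)\supseteq(t-\eee^{-r},t]$ for $r<R(t)$. For $t/2\leq k\leq t$, put
$$E_k:=\{t-\exp(-2^k)<T_k\leq t\},\qquad L_k:=\frac34+\frac{\1_{E_k}}{4\mmp(E_k)},$$
and leave all the other summands untilted. Then $H_{I_m(t,r)}(L_k)$ vanishes for $r\leq 2^k$ and is always at most $2^{k-1}$. The constraints hold, and so $\Psi_m(t)\geq G_t(L)\sim t/8$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}

Let $m$ be a bounded clock. Put $\tilde w(r):=a(t)-W(I_m(t,r))$ and $\tilde\Phi_m(t):=\cJ[\tilde w]$.

\noindent {\sc Step 1}. We prove \eqref{eq:main} with $\tilde\Phi_m$ in place of $\Phi_m$. By Theorem \ref{thm:entropy} and $R=o(\psi)$, it is enough to show that, for large $t$,
\begin{equation}\label{eq:PsiPhi}
\Psi_m(t)=(1+O(\eps))\tilde\Phi_m(t)+O(R(t)/\eps),
\end{equation}
where the implied constants are absolute.

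Take $I_j=I_m(t,r_j)$ and $n=n(t)$, with $t$ so large that $I_1$ is unbounded. By Lemma \ref{lem:dual}(a), $\Psi_m(t)\leq\inf\cP$. The tilt of Lemma \ref{lem:dual}(b) satisfies $H_{I_m(t,r)}(L^y)\leq(1+\eps)r$ for all $r$. Letting $y^0\to 0$ we infer $\inf\cP\leq(1+\eps)\Psi_m(t)$.

Assume that $y_n\geq 1/\eps$. The second derivative of a cumulant generating function is the variance under the tilted law. Here, the densities of the tilted laws lie in $[\eee^{-\eps},\eee^{\eps}]$. Hence,
$$\me(Z_{k,j}-Z_{k,j-1})=(1+O(\eps))\,\me(Z_{k,j-1}-\cE_jZ_{k,j-1})^2/(2y_j).$$
The variables $Z_{k,j-1}$ and $\cE_{j-1}Z_{k,0}$ agree, and take values $0$ and $1$, off $N_{k,j-1}$. On this event they equal $x:=x_{k,j-1}$ and $\pi:=\pi_{k,j-1}$, respectively. By Lemma \ref{lem:rec}(a), $|x-\pi|\leq\eps\pi(1-\pi)$. Thus, the distances between the points $0,x,1$ differ from the corresponding distances between $0,\pi,1$ by factors from $[1-\eps,1+\eps]$.

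A variance is half the mean squared distance between two independent copies. Therefore, the expectation on the right-hand side of the last display is $1+O(\eps)$ times
$$\me(\cE_{j-1}Z_{k,0}-\cE_jZ_{k,0})^2=W_k(I_j)-W_k(I_{j-1}).$$
Summing over $k$ and $j$ we conclude that $\cP(y)=(1+O(\eps))\mathcal{Q}(y)$, where
$$\mathcal{Q}(y):=\sum_{j=1}^n\Big(\frac{W(I_j)-W(I_{j-1})}{2y_j}+y_j\Delta r_j\Big).$$

For general $y$, adding $1/\eps$ to all the coordinates increases each of $\cP$ and $\mathcal{Q}$ by at most $r_n/\eps$. Hence, $\inf\cP=(1+O(\eps))\inf\mathcal{Q}+O(R(t)/\eps)$. By \eqref{eq:Jinf}, $\inf\mathcal{Q}$ is the value of $\cJ$ at the step function equal to $a(t)-W(I_{j-1})$ on $[r_{j-1},r_j)$. This function lies between $\tilde w$ and $\tilde w(\cdot/(1+\eps))$, and \eqref{eq:PsiPhi} follows.

\noindent {\sc Step 2}. By \eqref{eq:VW}, $\Phi_m\geq\tilde\Phi_m$. It remains to construct a bounded clock $m^\prime$ with $\Phi_{m^\prime}(t)\leq(1+o(1))\tilde\Phi_m(t)$.

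For $d\in\mn$, let $\mathcal{D}_d$ be the family of those nonempty intervals $D=\{s:\lfloor 2^dm(s)\rfloor=i\}$ for which $W(D)>0$. It has at most $C2^d$ members. Denote by $e_k(s)\leq M$ the expected number of changes of the $k$th path on $[0,s]$. Let $\chi_D$ be equal to $0$ to the left of $D$, to $1$ on $D$ and to $2$ to the right of $D$. Put
$$m_D(s):=\chi_D(s)+\frac{1}{W(D)}\sum_{k\geq 1}W_k(D)e_k(s),\qquad m^\prime:=\sum_{d\geq 1}d^{-2}2^{-d}\sum_{D\in\mathcal{D}_d}m_D.$$
Then $m^\prime$ is a bounded clock.

Let $r<R(t)$ and $d:=\lceil(1-\eps)r/\log 2\rceil$. If $r$ exceeds a constant depending on $\eps$, then $\eee^{-r}\leq d^{-6}2^{-d}$. Put $I:=I_{m^\prime}(t,r)$ and $D:=\{s:\lfloor 2^dm(s)\rfloor=\lfloor 2^dm(t)\rfloor\}$. If $W(D)>0$, then $|m_D(s)-m_D(t)|<d^{-4}$ for $s\in I$. This implies that $I\subseteq D$ and $\sum_kW_k(D)\mmp(N_k(I)^c)\leq 2d^{-4}W(D)$. By \eqref{eq:VW},
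$$V(I)\geq\sum_{k\geq 1}\mmp(N_k(I))W_k(D)\geq W(D)-2d^{-4}a(t).$$
The resulting bound is trivial if $W(D)=0$. Since $D\subseteq I_m(t,(1-\eps)r)$, we infer
$$a(t)-V(I_{m^\prime}(t,r))\leq\tilde w((1-\eps)r)+Ca(t)\min(1,r^{-4}),\quad r>0.$$
By Lemma \ref{lem:J}, $\Phi_{m^\prime}(t)\leq(1-\eps)^{-1/2}\tilde\Phi_m(t)+C(a(t))^{1/2}$. For each fixed $r$ and large $t$, $\tilde w(r)=a(t)$, whence $\tilde\Phi_m(t)\geq(2ra(t))^{1/2}$. Thus, the last term is negligible. Since $m^\prime$ does not depend on $\eps$, the proof is complete. \qed

\subsection{Proofs of Theorems \ref{thm:explicit} and \ref{thm:profile}}

Put $w(r):=a(t)-V(I_{m_0}(t,r))$, so that $\varphi(t)=\cJ[w]$. We omit the argument $t$ when no confusion can arise. For a bounded interval $I\ni t$, $a(t)-V(I)\leq\sum_k\mmp(N_k(I)^c)$, which is at most the oscillation of $B$ on $I$. By the mean value theorem, for large $t$,
\begin{equation}\label{eq:fine}
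w(r)\leq C\eee^{-r}B\log B\log_2B\quad\text{whenever}\quad\eee^{-r}\log B\log_2B\leq 1/4.
\end{equation}

Assume that $B$ has bounded jumps, $t$ is large and $1\leq r\leq\log_2B(t)$. The jumps of $m_0$ at levels above $m_0(t)-\eee^{-r}$ are then $o(\eee^{-r})$. Hence, $I_{m_0}(t,r)$ contains a point $s$ with $m_0(s)\leq m_0(t)-\eee^{-r}/2$. Since $V(I_{m_0}(t,r))\leq a(s)\leq B(s)$,
\begin{equation}\label{eq:coarse}
V(I_{m_0}(t,r))\leq\exp\big((\log B(t))^{1-\eee^{-r}/3}\big).
\end{equation}

\begin{lemma}\label{lem:sandwich}
Assume that $(a\log_4B+\log B)^{1/2}=o(\psi)$. Then the infimum of $\limsup_{t\to\infty}\Phi_m/\psi$ over bounded clocks is at most $\limsup_{t\to\infty}\varphi/\psi$. If $B$ has bounded jumps, it is at least $\liminf_{t\to\infty}\varphi/\psi$.
\end{lemma}
\begin{proof}
Take $m:=-1/m_0$ and $\delta:=\log(2(m_0(t))^2)=O(\log_4B(t))$. Then $I_m(t,r)\subseteq I_{m_0}(t,r-\delta)$ for $r>\delta$. The first claim follows from \eqref{eq:shift}.

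Now let $m$ be any bounded clock. Take a large $x$ provided by Lemma \ref{lem:HL} for $\tilde m=m_0$. Since the jumps are bounded, there exists $t$ with $|B(t)-\exp\exp\exp x|\leq C$. Then $\delta:=|m_0(t)-x|\leq C/(B\log B\log_2B)$. If $r>1$ and $\eee^{-r}\geq\delta$, then $I_{m_0}(t,r)\subseteq I_m(t,r-1)$. If $\eee^{-r}<\delta$, then $w(r)\leq C\1_{\{r<R(t)\}}$ by \eqref{eq:fine}. By Lemma \ref{lem:J},
$$\varphi(t)\leq(1-\eps)^{-1/2}\Phi_m(t)+C(a(t)+R(t))^{1/2}.$$
As $t$ can be taken arbitrarily large, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
For $r=(\log_3B)/2$, the right-hand side of \eqref{eq:coarse} is $B^{o(1)}=o(a)$. Hence, $\varphi^2\geq 2rw(r)\sim a\log_3B$. Thus, $\psi=\varphi$ satisfies the assumptions of both Theorem \ref{thm:main} and Lemma \ref{lem:sandwich}, and the minimum in \eqref{eq:main} is equal to $1$.
\end{proof}

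\begin{proof}[Proof of Theorem \ref{thm:profile}]
Put $\psi:=(2ah)^{1/2}$. We have $h\geq\log\log B$, and $h\geq(\log B)/2$ whenever $a\leq B^{1/2}$. Hence, $\log B=o(\psi)$, and Theorem \ref{thm:main} and Lemma \ref{lem:sandwich} apply. It remains to investigate $\varphi/\psi$.

\noindent (a) By \eqref{eq:fine}, $w(r)\leq ar^{-4}$ for $r\geq(1+\eps)h$ and large $t$. Thus,
\begin{equation}\label{eq:cut}
\varphi=\cJ[w\1_{(0,(1+\eps)h)}]+O(a^{1/2})\leq((1+\eps)^{1/2}+o(1))\psi.
\end{equation}

\noindent (b) The monotone function $x\mapsto a^{-1}w(xh)\1_{(0,1+\eps)}(x)$ converges to $(1-\alpha(x))\1_{(0,1)}(x)$ at each $x\neq 1$. Fix $\delta>0$. For large $t$, each of these two functions is bounded by the other one evaluated at $x/(1+\delta)$, plus $\1_{(0,\delta)}(x)+\delta\1_{(0,2)}(x)$. By Lemma \ref{lem:J} and the equality in \eqref{eq:cut},
\begin{equation}\label{eq:ratio}
\lim_{t\to\infty}\frac{\varphi(t)}{(2a(t)h(t))^{1/2}}=2^{-1/2}\cJ[(1-\alpha)\1_{(0,1)}]=\int_0^1(\hat\alpha^\prime(x))^{1/2}\,\dd x.
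\end{equation}
By the Cauchy--Schwarz inequality, the integral is equal to $1$ precisely when $\hat\alpha(x)\equiv x$. This is equivalent to $\alpha(x)\leq x$ for all $x$.

\noindent (c) Here, $h\sim\log\log B\sim\log\log a$. For $r=x\log_2B$ with $x\in(0,1)$, the right-hand side of \eqref{eq:coarse} is eventually at most $B\exp(-(\log B)^{1-x})=o(a)$. Hence, (b) applies with $\alpha=0$ on $(0,1)$.
\end{proof}

\begin{rem}\label{rem:BIK}
Theorem 1.6 of \cite{BIK} is recovered as follows, in the notation of that paper. Its condition (A3) gives $h\leq(\mu-1+o(1))\log a$ if $\mu>1$, and $h\leq(q+1+o(1))\log\log a$ if $\mu=1$. So the upper half follows from Theorem \ref{thm:profile}(a).

For the lower half, note that the $k$th summand of $V(I)$ is at most ${\rm Var}\1_{A_k(s)}$ for every $s\in I$. Disjointness of the sets $R_\varsigma(\tau_n)$ then yields $V([\tau_{n-1},\tau_n])\leq(2\varsigma+o(1))a(\tau_n)$, and also $b(\tau_n)\geq n$ for large $n$. A bounded clock satisfies $m(\tau_n)-m(\tau_{n-1})<1/n$ for infinitely many $n$. For these $n$,
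$$(\Phi_m(\tau_n))^2\geq 2(1-2\varsigma-o(1))a(\tau_n)\log n.$$
The squared normalization of \cite{BIK} at $\tau_n$ is asymptotic to $2(1+\gamma)a(\tau_n)\log n$. It remains to apply Theorem \ref{thm:main} and let $\varsigma,\gamma\to 0+$.
\end{rem}

\section{Proof of Theorem \ref{thm:lattice}}\label{sec:lattice}

Put $\bar F(x):=\mmp\{\xi>x\}$ and $Y(t):=\sum_{k\leq t}\1_{\{k+\xi_k>t\}}$. Then $X(t)=\lfloor t\rfloor-Y(t)$ and $\me Y(t)\sim\sigma\gamma^{-1}(\log t)^\gamma$. Hence, $b(t)=t+O((\log t)^\gamma)$. Also, $b(t+1)-b(t)\leq 1$, so $B=b$ has bounded jumps. Since $\bar F^2$ is integrable, for $s\leq s^\prime$,
$$V([s,s^\prime])=\sum_{k\leq s}(1-\bar F(s-k))\bar F(s^\prime-k)=\int_{s^\prime-s}^{s^\prime}\bar F(x)\,\dd x+O(1).$$
In particular, $a(t)\sim\sigma\gamma^{-1}(\log t)^\gamma$ and $h(t)\sim\log t$. The endpoints of $I_{m_0}(t,xh(t))$ are $t\pm t^{1-x+o(1)}$. Therefore,
$$\alpha(x)=1-(1-x)^\gamma,\quad x\in(0,1).$$
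This function is concave, and $\int_0^1(\alpha^\prime(x))^{1/2}\dd x=2\gamma^{1/2}/(\gamma+1)$. For $\gamma>1$, the claim follows from Theorem \ref{thm:profile}(b).

Now let $\gamma=1$.

\noindent {\sc Upper bound}. We have $X^\ast(t)=\me Y(t)-Y(t)\leq\me Y(t)$, which suffices if $\theta_\sigma=0$. If $0<\theta<\theta_\sigma$, then Chernoff's bound
$$\mmp\{Y(n)\leq\theta\me Y(n)\}\leq\exp(-g(\theta)\me Y(n))$$
is summable over $n\in\mn$. It remains to use the Borel--Cantelli lemma and $X^\ast(t)\leq X^\ast(\lceil t\rceil)+1$.

\noindent {\sc Lower bound}. Fix $\theta\in(\theta_\sigma,1)$, and then $\eps$ so small that $\beta:=(1+\eps)^2\sigma g(\theta)<1$. For $k\leq t-K$, let $L_k$ be equal to $c_k$ on $\{k+\xi_k\leq t\}$ and to $c_k\theta$ elsewhere, where $c_k$ is the normalizing constant. Put $L_k:=1$ for the other $k$. Here, $K\geq 2$ is a constant so large that $c_k\leq 1+\eps$ and $\bar F(x)\leq(1+\eps)\sigma/x$ for $x\geq K$. Then
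$$G_t(L)\geq(1-(1+\eps)\theta)(\sigma+o(1))\log t.$$
If $I\supseteq[t,t+d]$, then the choice $c=c_k$ in the definition of $H_I(L_k)$ gives
$$H_I(L)\leq\sum_{k\leq t-K}c_kg(\theta)\bar F(t+d-k)\leq\beta\log\frac{t+d}{1+d}.$$

Let $m$ be a bounded clock. By Lemma \ref{lem:HL} with $\tilde m=\log_1$, there exist arbitrarily large $t$ such that $t+t\eee^{-r}\in I_m(t,r)$ for all $r<R(t)$. For such $t$ and $r$, $H_{I_m(t,r)}(L)\leq\beta\log(1+\eee^r)$, which is at most $r$ once $r$ exceeds a constant. For smaller $r$, the interval $I_m(t,r)$ is unbounded when $t$ is large. For $r\geq R(t)$, $H_{\{t\}}(L)\leq\beta\log t\leq r$. Thus, $\Psi_m(t)\geq G_t(L)$. We apply Theorem \ref{thm:entropy} and let $\eps\to 0+$ and then $\theta\downarrow\theta_\sigma$. \qed

\begin{rem}\label{rem:sharp}
Let $\gamma=1$ and $\psi(t)=\log t\sim\log B(t)$. The derivation of \eqref{eq:ratio} did not use the assumption $\log B=o(a)$. Hence, by Lemma \ref{lem:sandwich}, the variational expression in \eqref{eq:main} is equal to $(2\sigma)^{1/2}$. The true upper limit $\sigma(1-\theta_\sigma)$ is strictly smaller for every $\sigma>0$, because $g(\theta)>(1-\theta)^2/2$ on $[0,1)$. Thus, the assumption of Theorem \ref{thm:main} cannot be relaxed to $\log B=O(\psi)$.
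\end{rem}

\begin{thebibliography}{9}

\bibitem{BF} J. Barral and A.-H. Fan, \textit{Covering numbers of different points in Dvoretzky covering}. Bull. Sci. Math. \textbf{129} (2005), 275--317.

\bibitem{BoK} E. Bolthausen and N. Kistler, \textit{A quenched large deviation principle and a Parisi formula for a perceptron version of the GREM}. arXiv:1011.5686.

\bibitem{BK} A. Bovier and I. Kurkova, \textit{Derrida's generalized random energy models 2: models with continuous hierarchies}. Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{40} (2004), 481--495.

\bibitem{BIK} D. Buraczewski, A. Iksanov and V. Kotelnikova, \textit{Laws of the iterated and single logarithm for sums of independent indicators, with applications to the Ginibre point process and Karlin's occupancy scheme}. Stochastic Process. Appl. (2025); arXiv:2306.15027.

\bibitem{DFI} C. Dong, I. Feshchenko and A. Iksanov, \textit{Limit theorems for decoupled renewal processes}. arXiv:2510.22847.

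\bibitem{IK} A. Iksanov and V. Kotelnikova, \textit{A law of the iterated logarithm for small counts in Karlin's occupancy scheme}. Mod. Stoch. Theory Appl. \textbf{11} (2024); arXiv:2310.06087.

\bibitem{KKM} B. Knaster, C. Kuratowski and S. Mazurkiewicz, \textit{Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe}. Fund. Math. \textbf{14} (1929), 132--137.

\bibitem{Talagrand} M. Talagrand, \textit{Regularity of Gaussian processes}. Acta Math. \textbf{159} (1987), 99--149.

\end{thebibliography}

\end{document}
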